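\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\sJ}{{*J}}

\begin{document}

\begin{center}
{\Large\bf Gauged diffeomorphisms and the\\[1mm] classification of Kaluza-Klein gaugings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the Chern-Simons gaugings of the unbroken phase of Kaluza-Klein theory with three external dimensions. The scalars take values in an arbitrary Riemannian manifold, and the number of internal coordinates is arbitrary. The embedding tensor may be any differential operator with constant coefficients, and the potential may contain any number of internal derivatives. We prove that the infinite-dimensional spin-2 symmetry survives if and only if the embedding tensor is of first order, obeys a Maurer-Cartan equation on the target space, and is accompanied by a universal potential, which is fixed up to a term without derivatives. The action and its off-shell symmetries are given explicitly and require no duality group. For irreducible symmetric targets of non-compact type, the generalized Lie derivative and the section constraint of exceptional field theory follow as consequences. For $SL(D-2,\mathbb{R})/SO(D-2)$ the only gauging that includes all internal diffeomorphisms is $D$-dimensional Einstein gravity with a cosmological constant.
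\end{abstract}

\section{Introduction}

Gravity with extra dimensions can be regarded as a lower-dimensional theory of infinitely many spin-2 fields. Their couplings are consistent because of an infinite-dimensional gauge symmetry inherited from the higher-dimensional diffeomorphisms \cite{DD}. For massless spin-2 fields the possible interactions are well understood \cite{Wald,BDGH}. Much less is known about the freedom that remains once the spin-2 fields are charged and massive.

Three external dimensions offer a good setting for this question, since all local degrees of freedom can then be carried by scalars. Hohm \cite{H1,H2} considered an `unbroken phase', in which three-dimensional gravity is coupled to the $\sigma$-model $SL(d+1,\mathbb{R})/SO(d+1)$ and all fields depend on $d$ further coordinates as parameters. He showed that Einstein gravity in $D=3+d$ dimensions is a Chern-Simons gauging of this phase. The spin-2 symmetry is thereby deformed into `gauged diffeomorphisms', much as supersymmetry is deformed in gauged supergravity \cite{NS}. The potential, however, was taken from the $D$-dimensional action. Two questions were left open in \cite{H2}: which couplings do the gauged diffeomorphisms allow, and are there other gaugings, with different gauge symmetries and potentials, that have no higher-dimensional origin?

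The construction has since been extended considerably. Duality covariant theories of the same form are known for $SL(2,\mathbb{R})$ \cite{HS1}, $E_{8(8)}$ \cite{HS2} and $O(p,q)$ \cite{HMS}; see \cite{Rov} for a recent reformulation. The internal sector has been constructed for general simple groups \cite{CP} and for non-split real forms \cite{magic}. Hohm and Samtleben \cite{HS3} showed that the gauge structure of the $E_{8(8)}$ theory comes from an embedding tensor for the rigid symmetries of the unbroken phase, and we adopt their framework. These works start from a duality group and a coset space, together with a generalized Lie derivative and a section constraint. External diffeomorphisms are then used to fix finitely many coefficients. To our knowledge there is no counterpart of the classification available in supergravity \cite{dWHS}, where the admissible embedding tensors are characterized for a general target space and the potential is derived from them.

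The aim of this paper is to give such a classification for the spin-2 symmetry. We assume no duality group, no bound on the number of internal derivatives, and no ansatz for the deformed transformation rules. We find that the embedding tensor consists of $d$ commuting Killing vectors $\kappa^m$, of $d$ constant bivectors $\theta^m$ on the isometry algebra, and of a constant symmetric tensor. The analogue of the linear constraint of supergravity is
\[
 2\nabla_i\kappa^m_j+\theta^{m\,\alpha\beta}k_{\alpha i}k_{\beta j}=0\;,
\]
where the $k_\alpha$ are the Killing vectors of the target. The potential is then determined up to a term without derivatives. This answers both questions of \cite{H2} for the class of gaugings defined in sec.~2. It also extends the three-dimensional exceptional field theories, on a solution of their section constraint, to targets that are not homogeneous.

In sec.~2 we define the gaugings and state the result. Sec.~3 constructs the gauged diffeomorphisms, and sec.~4 proves that there are no further possibilities. In sec.~5 we reconstruct the higher-dimensional metric and discuss particular targets, and sec.~6 contains our conclusions. Two appendices contain identities for Killing vectors and the proof that the potential is gauge invariant.

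\section{The unbroken phase and its gaugings}

\subsection{Rigid symmetries}

Let $M$ be a connected Riemannian manifold with metric $\la\;,\;\ra$, and let $\fg$ be its Lie algebra of Killing vectors, with basis $k_\alpha$. The fields $g_{\mu\nu}$ and $\Phi\in M$ depend on $x^\mu$, $\mu=0,1,2$, and on $y^m$, $m=1,\dots,d$.\footnote{The signature is mostly plus and $e=\sqrt{-g}$. The Levi-Civita tensor satisfies $e\eta^{012}=1$ and $\eta^{\mu\nu\rho}\eta_{\mu\sigma\tau}=-2\delta^{[\nu}_\sigma\delta^{\rho]}_\tau$. We write $\Phi_m=\p_m\Phi$. All considerations are local, and total derivatives are dropped.} The unbroken phase is
\begin{equation}\label{S0}
 S_0=\int d^3x\,d^dy\;e\Big(R-\tfrac12\la\p_\mu\Phi,\p^\mu\Phi\ra\Big)\;.
\end{equation}
It is invariant under the Lie derivative along any $\xi^\mu(x,y)$, which is the spin-2 symmetry. It also has rigid symmetries $u=(v^m(y),r(y))$, with $r$ valued in $\fg$:
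\begin{equation}\label{rigid}
 u\cdot\Phi=v^m\Phi_m+r(\Phi)\;,\qquad
 u\cdot g_{\mu\nu}=v^m\p_mg_{\mu\nu}+2\,\p_mv^m g_{\mu\nu}\;.
\end{equation}
Thus $g_{\mu\nu}$ is an internal density of weight two. These symmetries form a Lie algebra $\fG$ with bracket
\begin{equation}
 [u,u']=\big(v^n\p_nv'-v'^n\p_nv\,,\;v^n\p_nr'-v'^n\p_nr-[r,r']\big)\;.
\end{equation}
For $\fg=sl(d+1,\mathbb{R})$ this is the algebra of \cite{H2} in a different basis. The dual $\fG^*$ consists of pairs $\cA=(a,b_m)$ with $a$ valued in $\fg^*$, and the pairing is $(\cA|u)=\int d^dy\,(a(r)+b_mv^m)$. For external forms a wedge product is understood in the pairing.

A tangent vector $w$ of $M$ defines $\lambda_w\in\fg^*$ by $\lambda_w(k)=\la k,w\ra$. For $T=T^{\alpha\beta}k_\alpha\otimes k_\beta$ in $\fg\otimes\fg$ we write
\begin{equation}
 T\lambda=T^{\alpha\beta}k_\alpha\lambda(k_\beta)\;,\qquad
 T(\lambda,\lambda')=\lambda(T\lambda')\;,\qquad
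 T(w,w')=T(\lambda_w,\lambda_{w'})\;.
\end{equation}
The last expression is a tensor field on $M$. Killing vectors that appear as its arguments are evaluated at $\Phi$.

\subsection{Embedding tensor and action}

An \emph{embedding tensor} is a linear differential operator $\Theta:\fG^*\to\fG$ in the $y^m$, with constant coefficients and of any finite order, that has two properties. The bilinear form $(\cA|\Theta\cA')$ is symmetric, and it is invariant under the coadjoint action of ${\rm Im}\,\Theta$. The second property is the quadratic constraint. It implies that ${\rm Im}\,\Theta$ is a subalgebra, which is the algebra to be gauged.

Following \cite{NS,HS3} we introduce vectors $\cA_\mu=(a_\mu,b_{\mu m})$ and a coupling constant $\epsilon$, and set
\begin{equation}
 \bA_\mu=(A_\mu^m,C_\mu)=\epsilon\,\Theta\cA_\mu\;,\qquad
 \bF_{\mu\nu}=(F^m_{\mu\nu},H_{\mu\nu})=2\p_{[\mu}\bA_{\nu]}-[\bA_\mu,\bA_\nu]\;.
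\end{equation}
The covariant derivative $D_\mu=\p_\mu-\bA_\mu\cdot$ satisfies $[D_\mu,D_\nu]=-\bF_{\mu\nu}\cdot\,$. On internal tensor densities $\bA_\mu$ acts by the Lie derivative along $A_\mu^m$. We write $U_\mu=D_\mu\Phi$. Replacing $\p_\mu$ by $D_\mu$ in the usual formulas defines the Christoffel symbols $\Gamma^\rho_{\mu\nu}$, which have weight zero, the derivative $\nabla_\mu$, and the curvature scalar $\hat R=g^{\nu\mu}\hat R^\sigma{}_{\nu\sigma\mu}$. The gauged action is
\begin{equation}\label{S}
 S=\int d^3x\,d^dy\;e\Big(\hat R-\tfrac12\la U_\mu,U^\mu\ra-V\Big)
 +\tfrac12\int\big(\cA\,\big|\,d\bA-\tfrac13[\bA,\bA]\big)\;.
\end{equation}
By the quadratic constraint, $(\cA_1|[\Theta\cA_2,\Theta\cA_3])$ is totally antisymmetric. The Chern-Simons term therefore varies into $\int(\delta\cA|\bF)$, and it is gauge invariant by the Bianchi identity.

The potential is a formal series $V=\sum_{p\geq1}\epsilon^pV^{(p)}$. Each $V^{(p)}$ is an external scalar built from $g_{\mu\nu}$ and $\Phi$, polynomial in their internal derivatives of any order, with no explicit dependence on the coordinates. We call $(\Theta,V)$ a \emph{gauging} if $\int d^dy\,eV$ is invariant under ${\rm Im}\,\Theta$.

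A gauging \emph{admits gauged diffeomorphisms} if $S$ has a gauge symmetry with an arbitrary parameter $\xi^\mu(x,y)$ which at $\epsilon=0$ acts on $g_{\mu\nu}$ and $\Phi$ as the Lie derivative. The transformations may be any formal power series in $\epsilon$ whose coefficients are local, field-dependent differential operators acting on $\xi^\mu$.

\subsection{Statement of the result}

We say that $\Theta$ is of \emph{first order} if
\begin{equation}\label{first}
 \Theta(a,b)=\big(\,a(\kappa^m)\,,\;b_m\kappa^m+\theta^m\p_ma+\vartheta a\,\big)
\end{equation}
with constant $\kappa^m\in\fg$, $\theta^m\in\Lambda^2\fg$ and $\vartheta\in{\rm Sym}^2\fg$. In this case we define
\begin{equation}
 h^{mn}=\la\kappa^m,\kappa^n\ra\;,\quad K^mw=\nabla_w\kappa^m\;,\quad
 s_m{}^\mu{}_\nu=g^{\mu\rho}\p_mg_{\rho\nu}\;,\quad \tau_m=\tr s_m\;,
\end{equation}
where $\nabla_w$ is the Levi-Civita derivative on $M$, so that $K^m$ is antisymmetric. The \emph{linear constraint} is
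\begin{equation}\label{lin}
 \theta^m(w,w')=-2\la K^mw,w'\ra\qquad\text{everywhere on }M\;,
\end{equation}
and the universal potential is
\begin{equation}\label{Vstar}
\begin{split}
 V_*={}&\tfrac12h^{mn}\la\Phi_m,\Phi_n\ra-2\la K^n\Phi_m,K^m\Phi_n\ra
 +\la\kappa^m,\Phi_n\ra\la\kappa^n,\Phi_m\ra+\tfrac12\la\kappa^m,\Phi_m\ra^2\\
 &+\vartheta(\kappa^m,\Phi_m)
 +\tfrac14h^{mn}\big(\tr s_ms_n-\tau_m\tau_n\big)-\tfrac12\tau_m\p_nh^{mn}\;.
\end{split}
\end{equation}
By a solution of the field equations we mean a formal power series solution in $x$ and $y$ about a point.

\medskip
\noindent{\bf Theorem.} {\it For a gauging $(\Theta,V)$ the following are equivalent.
\begin{itemize}
\item[(a)] It admits gauged diffeomorphisms.
\item[(b)] Every solution of (\ref{S0}) extends, as a formal power series in $\epsilon$, to a solution of (\ref{S}).
\item[(c)] $\Theta$ is of first order and obeys (\ref{lin}), and $V=\epsilon^2V_*+V_0(\Phi)$ up to a total internal derivative in $eV$.
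\end{itemize}
Conversely, let $\Theta$ be a first-order embedding tensor obeying (\ref{lin}). Then $V=\epsilon^2V_*+V_0$ defines a gauging if and only if
\begin{equation}\label{V0}
 r(V_0)+2\,\p_mv^m\,V_0+\epsilon^2\vartheta(\kappa^m,\p_mr)=0
 \qquad\text{for all }(v,r)\in{\rm Im}\,\Theta\;.
\end{equation}
For $\vartheta=0$ one may take $V_0=0$. In that case, given (\ref{lin}), the quadratic constraint is equivalent to}
\begin{equation}\label{quad0}
 [\kappa^m,\kappa^n]=0\;,\qquad
 [\kappa^m,\theta^n\lambda]=\lambda(\kappa^m)\kappa^n+\lambda(\kappa^n)\kappa^m
 \quad\text{for all }\lambda\in\fg^*\;.
\end{equation}

We prove (c)$\Rightarrow$(a) in sec.~3, (a)$\Rightarrow$(b)$\Rightarrow$(c) in sec.~4, and the remaining statements in appendix B. For $\kappa^m=0$ one recovers the ordinary three-dimensional gaugings, with embedding tensor $\vartheta$. For $\kappa^m\neq0$ the tensor $\vartheta$ plays the role of the flux deformations of \cite{CGI}.

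\section{Construction of the gauged diffeomorphisms}

In this section we set $\epsilon=1$. It is restored by $\Theta\to\epsilon\Theta$. We abbreviate $\xi_m^\mu=\p_m\xi^\mu$, which is an internal one-form, and $\xi_{m\mu}=g_{\mu\nu}\xi^\nu_m$. The calculation follows the strategy of \cite{HS1,HS2}, with the group-theoretical identities used there replaced by the geometry of $M$.

\subsection{Variation for a general embedding tensor}

Let $S'$ denote the first two terms of (\ref{S}), which make sense for an unconstrained $\bA_\mu$. By the Palatini identity, a tensorial variation of $\Gamma$ changes $e\hat R$ by a total derivative. When $\bA_\mu$ is varied, $\hat R$ therefore contributes only through the explicit $A_\mu^m$ in $D_\mu\Gamma$. This gives $\delta S'=\int d^3x\,(eJ^\mu|\delta\bA_\mu)$, with
\begin{equation}\label{J}
 J^\rho=\big(\lambda_{U^\rho}\,,\;\la\Phi_m,U^\rho\ra+\Pi^\rho_m\big)\;,\qquad
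 \Pi_m^\rho=g^{\rho\mu}\p_m\Gamma^\sigma_{\sigma\mu}-g^{\mu\nu}\p_m\Gamma^\rho_{\mu\nu}\;.
\end{equation}
In terms of $\sJ_{\mu\nu}=\eta_{\mu\nu\rho}J^\rho$ this reads $\delta S'=-\int(\sJ|\delta\bA)$. The variation of $S$ with respect to the vectors is then
\begin{equation}\label{E}
 \delta S=\int(\delta\cA|\cE)\;,\qquad \cE=\bF-\Theta\,\sJ\;.
\end{equation}

Next consider the potential. For any $V$, let $\cV_i$ and $\cV^{\mu\nu}$ be the Euler-Lagrange derivatives of $\int eV$. Under the ordinary Lie derivative, $\int eV$ varies into $\int\xi^\sigma N_\sigma[V]$, where
\begin{equation}\label{N}
 N_\sigma[V]=\cV_i\,\p_\sigma\Phi^i+\cV^{\mu\nu}\p_\sigma g_{\mu\nu}-2\,\p_\mu(\cV^{\mu\nu}g_{\nu\sigma})\;.
\end{equation}
This is linear in $\p_\mu g$, $\p_\mu\Phi$ and their internal derivatives. Let $N^D_\sigma[V]$ be the result of substituting $\p_\mu g\to D_\mu g$ and $\p_\mu\Phi\to U_\mu$, also under the internal derivatives.

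We now apply the trial transformation
\begin{equation}\label{trial}
 \delta^0\Phi=\xi^\mu U_\mu\;,\qquad \delta^0g_{\mu\nu}=L_\xi g_{\mu\nu}\;,\qquad
 \delta^0\cA=i_\xi\sJ\;,
\end{equation}
where $L_\xi$ is the Lie derivative of a tensor, written with $D_\mu$. In a gauging, $\cV^{\mu\nu}g_{\nu\sigma}$ is gauge covariant, so that $D_\mu$ acts on it by the chain rule. Hence $\delta^0\int eV=\int\xi^\sigma N^D_\sigma[V]$.

To vary $S'$, first replace $\delta^0\bA$ by $i_\xi\bF$ and call the resulting variation $\delta^c$. The commutator of covariant derivatives gives
\begin{equation}
\begin{split}
 \delta^cU_\mu&=L_\xi U_\mu\;,\\
 \delta^c(D_\rho g_{\mu\nu})&=L_\xi D_\rho g_{\mu\nu}+g_{\sigma\nu}D_\rho D_\mu\xi^\sigma
 +g_{\sigma\mu}D_\rho D_\nu\xi^\sigma-2\,\xi_m^\sigma F^m_{\sigma\rho}\,g_{\mu\nu}\;.
\end{split}
\end{equation}
The scalar kinetic term is thus invariant. Moreover $\delta^c\Gamma^\sigma_{\mu\nu}=L_\xi\Gamma^\sigma_{\mu\nu}+D_\mu D_\nu\xi^\sigma$, up to a tensor linear in $F^m\xi_m$ which we may drop. The curvature then fails to transform as a tensor only by
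\begin{equation}
 [D_\rho,D_\mu]\xi^\tau\,\Gamma^\sigma_{\tau\nu}+[D_\rho,D_\mu]D_\nu\xi^\sigma
 =-F^m_{\rho\mu}\nabla_\nu\xi^\sigma_m\;.
\end{equation}
Contracting and integrating by parts, we obtain $\delta^cS'=-\int e\,\xi^\sigma_m\nabla^\nu F^m_{\nu\sigma}$.

The difference $\delta^0S'-\delta^cS'$ equals $-\int(\sJ|\Theta i_\xi\sJ-i_\xi\bF)$, and the Chern-Simons term contributes $\int(i_\xi\sJ|\bF)$. The two terms containing $\bF$ cancel, because $\sJ\wedge\bF$ is a four-form in three dimensions. For every gauging we therefore have
\begin{equation}\label{master}
 \delta^0S=-\int e\,\xi^\sigma_m\nabla^\nu F^m_{\nu\sigma}
 -\int(i_\xi\sJ\,|\,\Theta\,\sJ)-\int\xi^\sigma N^D_\sigma[V]\;.
\end{equation}

\subsection{Embedding tensors of first order}

Let $\Theta$ be of the form (\ref{first}). We begin with the quadratic constraint, which reads $(\cA|[u,\Theta\cA])=0$ for $u=(v,r)\in{\rm Im}\,\Theta$. With $\Theta\cA=(A,C)$ this is
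\[
 \int d^dy\,\Big(a\big([r,C]-v^m\p_mC+A^m\p_mr\big)-b_m\big(v^n\p_nA^m-A^n\p_nv^m\big)\Big)=0\;.
\]
After partial integration there are three independent structures: $b\,a$, the antisymmetric part of $a\,\p a$, and $a\,a$. Their coefficients give
\begin{align}
 [r,\kappa^m]&=-\p_nv^m\kappa^n-\p_nv^n\kappa^m\;,\label{Q1}\\
 \ad_r\theta^m&=-\p_nv^m\theta^n-\p_nv^n\theta^m\;,\label{Q2}\\
 \ad_r\vartheta+\p_nv^n\vartheta&={\rm Sym}\big[(\ad_{\p_nr}\otimes1)\theta^n-2\,\kappa^n\otimes\p_nr\big]\;,\label{Q3}
\end{align}
where Sym projects onto the symmetric part. By (\ref{Q1}), $\kappa^m$ and $K^m$ behave under gauge transformations as internal vectors of weight $-1$. Since $b_m$, $\p_ma$ and $a$ are independent at a point, (\ref{Q1}) is equivalent to (\ref{quad0}) together with $[\vartheta\lambda,\kappa^m]=0$.

In the second term of (\ref{master}), the parts of $\Theta$ without derivatives drop out, again because there are no four-forms. Put $\pi^\mu=eU^\mu$ and note that $e^{-1}\eta_{\sigma\mu\rho}$ is constant. What remains is
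\begin{equation}\label{t2}
 \int\xi^\sigma e^{-1}\eta_{\sigma\mu\rho}\,\theta^m(\lambda_{\pi^\rho},\p_m\lambda_{\pi^\mu})
 =\tfrac12\int e\,\xi_{m\sigma}\eta^{\sigma\nu\rho}\,\theta^m(U_\nu,U_\rho)\;.
\end{equation}
In the first term we insert $F^m_{\nu\sigma}=\cE^m_{\nu\sigma}+\eta_{\nu\sigma\rho}\la\kappa^m,U^\rho\ra$ and use
\begin{equation}
 D_{[\nu}\la\kappa^m,U_{\rho]}\ra=\la K^mU_\nu,U_\rho\ra-\tfrac12\la\kappa^m,\bF_{\nu\rho}\cdot\Phi\ra\;.
\end{equation}
Both sides of this identity are gauge covariant by (\ref{Q1}), and it is immediate at a value of $x$ where $\bA_\mu=0$. Writing once more $\bF=\cE+\Theta\sJ$, we find that the terms in $\delta^0S$ proportional to $\cE$ are
\[
 \int e\Big(\nabla^\nu\xi^\sigma_m\,\cE^m_{\nu\sigma}
 -\tfrac12\xi_{m\sigma}\eta^{\sigma\nu\rho}\la\kappa^m,\cE_{\nu\rho}\cdot\Phi\ra\Big)\;.
\]
By (\ref{E}) they are cancelled if (\ref{trial}) is completed to
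\begin{equation}\label{diffeo}
\begin{split}
 \delta_\xi\Phi&=\xi^\mu U_\mu\;,\qquad\qquad \delta_\xi g_{\mu\nu}=L_\xi g_{\mu\nu}\;,\\
 \delta_\xi a_\mu&=\xi^\nu\eta_{\nu\mu\rho}\lambda_{U^\rho}+\xi_{m\mu}\lambda_{\kappa^m}\;,\\
 \delta_\xi b_{\mu m}&=\xi^\nu\eta_{\nu\mu\rho}\big(\la\Phi_m,U^\rho\ra+\Pi_m^\rho\big)
 +\xi_{n\mu}\la\kappa^n,\Phi_m\ra+\eta_{\mu\nu\rho}\nabla^\nu\xi_m^\rho\;.
\end{split}
\end{equation}
The off-shell variation of the action is then
\begin{equation}\label{master2}
 \delta_\xi S=\int e\,\xi_{m\sigma}\Big(\eta^{\sigma\nu\rho}\,\Xi^m(U_\nu,U_\rho)+Y^{m\sigma}\Big)
 -\int\xi^\sigma N^D_\sigma[V]\;,
\end{equation}
where
\begin{equation}
 \Xi^m(w,w')=\la K^mw,w'\ra+\tfrac12\theta^m(w,w')\;,\qquad
 eY^{m\sigma}=\la\kappa^m,\Theta(eJ^\sigma)\cdot\Phi\ra\;.
\end{equation}
Here $\Xi^m$ is linear in $\Theta$ and vanishes precisely when (\ref{lin}) holds, while $Y^{m\sigma}$ is quadratic in $\Theta$.

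\subsection{The full theory}

Assume now (\ref{lin}). We show that the term containing $Y$ is the variation of $V_*$. Written out,
\begin{equation}
\begin{split}
 eY^{m\sigma}={}&\la\kappa^m,\Phi_n\ra\la\kappa^n,\pi^\sigma\ra
 +h^{mn}\big(\la\Phi_n,\pi^\sigma\ra+e\Pi^\sigma_n\big)\\
 &+\la\kappa^m,\theta^n\p_n\lambda_{\pi^\sigma}\ra+\vartheta(\kappa^m,\pi^\sigma)\;.
\end{split}
\end{equation}
The identities (\ref{A1}) and (\ref{A3}) of appendix A give
\begin{equation}
\begin{split}
 \la\kappa^m,\theta^n\p_n\lambda_\pi\ra
 &=\theta^n(\kappa^m,\nabla_n\pi)+(\nabla_{\kappa^m}\theta^n)(\Phi_n,\pi)\\
 &=\p_n\big(dh^{mn}(\pi)\big)-\nabla dh^{mn}(\Phi_n,\pi)-2\la[K^m,K^n]\Phi_n,\pi\ra\;,
\end{split}
\end{equation}
where $\nabla_n$ is the connection of $M$ pulled back by $\Phi$. Inserting the Hessian (\ref{A5}), we arrive at
\begin{equation}\label{Y}
 eY^{m\sigma}=\p_n\big(dh^{mn}(\pi^\sigma)\big)+e\,h^{mn}\Pi_n^\sigma
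 +\la\pi^\sigma,\cW^{mn}\Phi_n\ra+\vartheta(\kappa^m,\pi^\sigma)\;,
\end{equation}
with
\begin{equation}\label{W}
 \cW^{mn}w=h^{mn}w+4K^nK^mw+2\la\kappa^m,w\ra\kappa^n+\la\kappa^n,w\ra\kappa^m\;.
\end{equation}
The transpose of $\cW^{mn}$ is $\cW^{nm}$. This is the integrability condition for the existence of a potential. Indeed,
\begin{equation}\label{split}
 V_*=\tfrac12\la\Phi_m,\cW^{mn}\Phi_n\ra+\vartheta(\kappa^m,\Phi_m)+V_h\;,
\end{equation}
where $V_h$ denotes the last two terms of (\ref{Vstar}).

Set $\bA_\mu=0$ for the moment. Under the Lie derivative, $\Phi_m$, $s_{m\mu\nu}$ and $\tau_m$ acquire the non-tensorial terms $\xi^\sigma_m\p_\sigma\Phi$, $\nabla_\mu\xi_{m\nu}+\nabla_\nu\xi_{m\mu}$ and $2\nabla_\sigma\xi_m^\sigma$, respectively. The first two terms of (\ref{split}) thus reproduce the last two terms of (\ref{Y}). For $V_h$ one partial integration gives
\begin{equation}
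 \delta\int eV_h=\int e\,\xi^\sigma_m\Big(\p_\sigma\p_nh^{mn}+\tfrac12\tau_n\p_\sigma h^{mn}
 +h^{mn}\p_\sigma\tau_n-\nabla_\rho\big(h^{mn}s_n{}^\rho{}_\sigma\big)\Big)\;.
\end{equation}
This agrees with the first two terms of (\ref{Y}), because $\Pi_{n\sigma}=\p_\sigma\tau_n-\nabla_\rho s_n{}^\rho{}_\sigma$ and $\p_n(eg^{\sigma\rho})=e(\frac12\tau_ng^{\sigma\rho}-s_n^{\sigma\rho})$. Hence $-\p_m(eY^m{}_\sigma)=N_\sigma[V_*]$ at $\bA_\mu=0$.

Now $Y$ contains $\bA_\mu$ and external derivatives only through $D_\mu g$, $U_\mu$ and their internal derivatives. So $-\p_m(eY^m{}_\sigma)=N_\sigma^D[V_*]$ for all $\bA_\mu$. Restoring $\epsilon$, we have shown that (\ref{lin}) implies
\begin{equation}\label{final}
 \delta_\xi S=\int\xi^\sigma N^D_\sigma\big[\epsilon^2V_*-V\big]\;.
\end{equation}
Since $N_\sigma[V_0]=0$ for any function $V_0(\Phi)$, the transformations (\ref{diffeo}) are an off-shell symmetry whenever (c) holds. They are polynomial in $\epsilon$ and have the required limit. This proves (c)$\Rightarrow$(a).

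\section{Classification of the gaugings}

For the converse we cannot assume that the symmetry has the form (\ref{diffeo}). We therefore pass to condition (b), which makes no reference to transformation rules.

\subsection{From symmetries to solutions}

We need two standard properties of the field equations of (\ref{S0}), in which $y$ is a parameter.
\begin{itemize}
\item[(i)] Any $y$-dependent values of the fields and of their first and second $x$-derivatives at $x=0$ that satisfy the equations there extend to a solution. In particular, the fields and their first derivatives are arbitrary.
\item[(ii)] The equations linearized about a solution can be solved for every source that obeys the contracted Bianchi identity.
\end{itemize}
Both follow degree by degree in $x$. A $y$-dependent linear change of $x$ makes $g_{\mu\nu}$ constant at $x=0$. The error of lowest degree is a homogeneous polynomial, and its tensor part is conserved by the Bianchi identity. The scalar part can be removed because $\Box$ is surjective on polynomials. The tensor part is, by two applications of the Poincar\'e lemma, the double curl of a symmetric tensor, and in three dimensions this is a linearized Einstein tensor.

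Assume (a), and let $E$ denote the field equations of $g_{\mu\nu}$ and $\Phi$. Suppose we have fields with $E=O(\epsilon^k)$ and $\cE=O(\epsilon^k)$. For $k=1$ we take the given solution of (\ref{S0}) and $\cA=0$. Since ${\rm Im}\,\Theta$ is a subalgebra, the coefficient of $\epsilon^k$ in $\cE$ has the form $\Theta\omega$ for some two-form $\omega$. Gauge transformations act on $g_{\mu\nu}$ and $\Phi$ at order $\epsilon$, so their Noether identity gives $D\cE=O(\epsilon^{k+1})$, that is, $d\Theta\omega=0$. The homotopy operator $I$ of the Poincar\'e lemma in $x$ commutes with $\Theta$. The shift $\cA\to\cA-\epsilon^{k-1}I\omega$ therefore achieves $\cE=O(\epsilon^{k+1})$, and it preserves $E=O(\epsilon^k)$.

At order $\epsilon^k$, the Noether identity of the gauged diffeomorphisms now states that the leading coefficient of $E$ obeys the contracted Bianchi identity. By (ii) it can be removed by correcting $g_{\mu\nu}$ and $\Phi$ at order $\epsilon^k$. This changes $\cE$ only at order $\epsilon^{k+1}$. Induction on $k$ proves (b).

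\subsection{The embedding tensor}

Assume (b). The coefficient of $\xi^\sigma$ in (\ref{master}) is a combination of field equations and their derivatives, so it vanishes on solutions. We insert $\bF=\epsilon\Theta\sJ$ and take the term of order $\epsilon$, which must vanish on every solution of (\ref{S0}). Rescaling the argument $x$ of the fields maps such solutions to solutions. This separates $N_\sigma[V^{(1)}]$, which has one external derivative, from the other terms, which have two. We are left with
\begin{equation}\label{obs}
 \p_m\big(e\nabla^\nu(\Theta\sJ)^m_{\nu\sigma}\big)+\eta_{\sigma\mu\rho}\,J^\rho\cdot\Theta(eJ^\mu)=0\;,
\end{equation}
where the dot is the pairing without the integral over $y$. Put $\gamma^{\mu\nu}=eg^{\mu\nu}$, which is an arbitrary Lorentzian matrix. If $\p_\mu g$ and $\p_\mu\Phi$ vanish at $x=0$, then so does $J$, and (\ref{obs}) reduces there to
\begin{equation}\label{obs0}
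 e^{-1}\eta_{\nu\sigma\rho}\;\p_m\Big(\gamma^{\nu\mu}\big[\Theta\,\p_\mu(eJ^\rho)\big]^m\Big)=0\;.
\end{equation}
We examine the blocks of $\Theta$ in turn.

First consider the block $b_n\mapsto v^m=\Theta^{mn}(\p)b_n$. Take $\Phi$ constant, and take the metric obtained from an arbitrary $g_{\mu\nu}(y)$ by the substitution $x^0\to x^0+\frac16\zeta(y)(x^1)^3$. This is a solution. At $x=0$ we have $\Gamma=0$, and the only non-zero derivative is $\p_1\Gamma^0_{11}=\zeta$. By (\ref{J}), the component $\sigma=1$ of (\ref{obs0}) reads
\begin{equation}
 \p_m\Big(\gamma^{21}\,\Theta^{mn}(\p)\big[\gamma^{11}\p_n\zeta\big]\Big)=0\;.
\end{equation}
The functions $\gamma^{21}$, $\gamma^{11}$ and $\zeta$ are independent, and so $\Theta^{mn}=0$.

Next consider the block $a\mapsto v^m$. Its symbol is a polynomial $\kappa^m(q)$ with values in $\fg$. At $x=0$ take $\Phi$ independent of $y$ and $\gamma^{\mu\nu}$ diagonal, with
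\[
 \gamma^{11}=\exp(q\cdot y)\;,\qquad \gamma^{22}=\exp(q'\cdot y)\;,\qquad
 \frac{\p^2\Phi}{\p x^1\p x^2}=\exp(q''\cdot y)\,w\;.
\]
Let all other first and second $x$-derivatives vanish. The field equations hold at $x=0$, so these data extend to a solution by (i). The component $\sigma=0$ of (\ref{obs0}) gives
\begin{equation}
 (q+q'+q'')_m\,\big\la\kappa^m(q'+q'')-\kappa^m(q+q''),w\big\ra=0\;.
\end{equation}
The three combinations of $q,q',q''$ that occur here are independent, and $w$ is any tangent vector at any point of $M$. Hence $\kappa^m(q)$ is a constant $\kappa^m\in\fg$. By the symmetry of $\Theta$, the block $b\mapsto r$ is $b_m\kappa^m$.

Finally, write the block $a\mapsto r$ as a sum of homogeneous operators $T_k(\p)$ of order $k$. All other terms in (\ref{obs}) now contain exactly one internal derivative. Rescaling $y$ therefore isolates each $T_k$ with $k\geq2$, and the component $\sigma=0$ becomes
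\begin{equation}
 \lambda_{\pi^1}\big(T_k(\p)\lambda_{\pi^2}\big)=\lambda_{\pi^2}\big(T_k(\p)\lambda_{\pi^1}\big)
\end{equation}
for arbitrary $\Phi(y)$, $\pi^1(y)$ and $\pi^2(y)$. The right-hand side contains no derivatives of $\pi^2$. The terms on the left with $k$ and with $k-1\geq1$ derivatives of $\pi^2$ must thus vanish, which gives
\begin{equation}
 T_k^{\alpha\beta}(q)\,k_\alpha\otimes k_\beta=0\;,\qquad
 \frac{\p T_k^{\alpha\beta}}{\p q_m}\,k_\alpha\otimes\nabla k_\beta=0\qquad\text{on }M\;.
\end{equation}
The first observation of appendix A, applied to $\p T_k/\p q_m$, shows that $T_k=0$. By symmetry, $T_1$ has antisymmetric coefficients and $T_0$ is symmetric. So $\Theta$ is of first order.

We may now use (\ref{master2}). At order $\epsilon$, its part with two external derivatives gives
\begin{equation}
 \p_m\Big(e\,\eta_\sigma{}^{\nu\rho}\,\Xi^m(\p_\nu\Phi,\p_\rho\Phi)\Big)=0\;.
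\end{equation}
At $x=0$ the $\p_\nu\Phi$ are arbitrary functions of $y$. Hence $\Xi^m=0$, which is the linear constraint.

\subsection{The potential}

Let $V_0(\Phi)$ be the part of $V$ without derivatives, and put $V'=V-\epsilon^2V_*-V_0$. By (\ref{final}), $N^D_\sigma[V']$ vanishes on solutions. Suppose that $\epsilon^pV'^{(p)}$ is the lowest term of $V'$ with non-zero Euler-Lagrange derivatives. Then $N_\sigma[V'^{(p)}]$ vanishes on every solution of (\ref{S0}). It contains only first $x$-derivatives, so by (i) it vanishes identically.

In (\ref{N}), mixed derivatives $\p_\mu\p_{m_1}\cdots\p_{m_k}$ of the fields with $k\geq1$ occur only in the last term. Their coefficients must vanish, so $\cV^{\mu\nu}$ contains no internal derivatives. The coefficient of $\p_\sigma\Phi^i$ then shows the same for $\cV_i$. But every term of $V'^{(p)}$ contains an internal derivative, and the Euler-Lagrange operator preserves their number. Thus $\cV^{\mu\nu}=\cV_i=0$, a contradiction. It follows that $eV'$ is locally a total derivative, which completes the proof of (b)$\Rightarrow$(c).

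\section{Reconstruction of higher-dimensional theories}

From now on we consider gaugings that admit gauged diffeomorphisms, and we absorb $\epsilon$ into $\Theta$.

\subsection{The higher-dimensional metric}

A non-zero combination $\kappa=q_m\kappa^m$ has no zeros on $M$. Indeed, at a zero (\ref{A4}) gives $(q_mK^m)^2=0$. By antisymmetry $q_mK^m=0$ there, and so $\kappa$ vanishes identically. Hence $h^{mn}$ has constant rank $\hat d$, equal to the dimension of the span of the $\kappa^m$.

After a linear change of the $y^m$ we have $\kappa^m=0$ for $m>\hat d$. By (\ref{lin}) and appendix A, also $\theta^m=0$ for these $m$. The action then contains no derivatives in these directions, which only label copies of the theory. In the other directions $h^{mn}$ is positive definite, with inverse $h_{mn}$, and we can define
\begin{equation}\label{metric}
 d\hat s^2=\Omega\Big(g_{\mu\nu}dx^\mu dx^\nu+h_{mn}(dy^m+A^m)(dy^n+A^n)\Big)\;,\qquad
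 \Omega=(\det h^{mn})^{\frac{1}{\hat d+1}}\;.
\end{equation}
By (\ref{Q1}), $\Omega$ has weight $-2$, and the gauge transformations act on (\ref{metric}) as arbitrary internal diffeomorphisms. When $\cE^m=0$, the rules (\ref{diffeo}) give
\begin{equation}\label{KK}
 \delta_\xi g_{\mu\nu}=L_\xi g_{\mu\nu}\;,\qquad
 \delta_\xi h^{mn}=\xi^\mu D_\mu h^{mn}\;,\qquad
 \delta_\xi A^m_\mu=\xi^\nu F^m_{\nu\mu}+h^{mn}\xi_{n\mu}\;.
\end{equation}
This is the Lie derivative of (\ref{metric}) along $\xi^\mu(\p_\mu-A^m_\mu\p_m)$. Every such gauging thus contains a Lorentzian metric in $3+\hat d$ dimensions, on which all infinitesimal diffeomorphisms act on-shell as gauge symmetries.

\subsection{Symmetric spaces and the section constraint}

Let $M=G/H$ be an irreducible symmetric space of non-compact type. Let $\beta$ be the multiple of the Killing form that induces its metric, and use $\beta$ to identify $\fg^*$ with $\fg$. Then $\lambda_w$ is the Killing vector with value $w$ and vanishing derivative at the base point of $w$. Consequently $\la K^mw,w'\ra=-\beta(\kappa^m,[\lambda_w,\lambda_{w'}])$. The linear constraint has the solution
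\begin{equation}\label{thetasym}
 \theta^m\lambda=2[\lambda,\kappa^m]\;,
\end{equation}
which is unique by appendix A. The conditions (\ref{quad0}) become
\begin{equation}\label{section}
 2[\kappa^m,[\kappa^n,\lambda]]+\beta(\kappa^m,\lambda)\kappa^n+\beta(\kappa^n,\lambda)\kappa^m=0
 \qquad\text{for all }\lambda\in\fg\;.
\end{equation}
The part antisymmetric in $m,n$ states that the $\kappa^m$ commute.

Regard $\kappa^m\p_m$ as a derivative in the adjoint representation. Up to normalization, (\ref{section}) is then the section constraint in the form of eq.~(2.13) of \cite{HS2}. For $\vartheta=0$, (\ref{first}) and (\ref{thetasym}) give the generalized Lie derivative of \cite{HS2}, with $b_m\kappa^m$ as the covariantly constrained parameter. These structures are therefore forced by the spin-2 symmetry, and the only remaining freedom lies in $\vartheta$ and $V_0$. The relation between symmetric targets and higher-dimensional theories is of course familiar from dimensional reduction \cite{BMG,CJLP}.

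\subsection{Uniqueness of Einstein gravity}

The unbroken phase of \cite{H2} has $\fg=sl(d+1,\mathbb{R})$ and $\beta(\lambda,\lambda')=2\,\tr\lambda\lambda'$. We show that for $\hat d=d$ it has exactly one gauging, up to isometries and the value of a cosmological constant.

For any $\kappa=q_m\kappa^m$, (\ref{section}) gives
\[
 \kappa^2\lambda-2\kappa\lambda\kappa+\lambda\kappa^2+2\,\tr(\kappa\lambda)\,\kappa=0\;.
\]
This holds for $\lambda=1$ as well, and hence for all matrices. In components,
\[
 (\kappa^2)_{ij}\delta_{kl}-2\kappa_{ij}\kappa_{kl}+\delta_{ij}(\kappa^2)_{kl}+2\kappa_{kj}\kappa_{il}=0\;.
\]
Contracting $i$ with $j$ gives $(d+3)\kappa^2+\tr(\kappa^2)\,1=0$, so that $\kappa^2=0$. What remains says that $\kappa$ has rank at most one. The matrices in a linear space of this kind share either their image or their kernel, and the two cases are exchanged by the isometry that induces $\lambda\to-\lambda^T$. We may thus take $\kappa^m=E_{m,d+1}$, where $E_{ij}$ are the elementary matrices. These solve (\ref{section}), and they generate the shifts of the dual scalars.

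The span of the $\kappa^m$ is its own centralizer in $\fg$, so $[\vartheta\lambda,\kappa^m]=0$ implies $\vartheta=\vartheta_{mn}\kappa^m\otimes\kappa^n$. Such a term does not change ${\rm Im}\,\Theta$. The right-hand side of (\ref{Q3}) therefore vanishes, as it does for $\vartheta=0$. For $v^m=y^m$ the left-hand side is $-(d+2)\vartheta$, and hence $\vartheta=0$.

By (\ref{thetasym}), $\theta^m=t^m{}_n\otimes\kappa^n-\kappa^n\otimes t^m{}_n$, where the $t^m{}_n$ span $gl(d,\mathbb{R})$. Together with the $\kappa^m$ they act transitively on $M$. So (\ref{V0}) fixes $V_0=2\Lambda\,\Omega$ with a constant $\Lambda$.

Finally put $B_n=b_n-\p_ma(t^m{}_n)$. Then $C=\p_mA^n\,t^m{}_n+B_n\kappa^n$ and $(\cA|\Theta\cA)=2\int d^dy\,B_nA^n$. The gauge algebra is the semi-direct product of internal diffeomorphisms and shifts, and the Chern-Simons term is $\int B_m\wedge F^m$, as in \cite{H2}. The field $B_m$ is auxiliary, with equation $\cE^m=0$. After it is eliminated, the dual scalars drop out by shift invariance. We obtain a two-derivative action for the metric (\ref{metric}) alone, which by (\ref{KK}) is invariant under all $D$-dimensional diffeomorphisms. Its field equations form a conserved symmetric tensor that is linear in second derivatives. By the theorem of Vermeil, Weyl and Cartan (see \cite{Lov}), such a tensor is a linear combination of the Einstein tensor and the metric. The theory is Einstein gravity with cosmological constant $\Lambda$.

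\subsection{Targets without a duality group}

To see that the constraints have non-homogeneous solutions, let $N$ be any Riemannian manifold, $\omega_{AB}$ a constant symplectic matrix, and ${\cal M}_{AB}$ a positive definite matrix function on $N$. Take $d=1$ and
\begin{equation}
 ds_M^2=ds_N^2+d\phi^2+{\rm e}^{2\phi}\big(d\chi+\tfrac12\omega_{AB}\zeta^Ad\zeta^B\big)^2
 +{\rm e}^{\phi}{\cal M}_{AB}\,d\zeta^Ad\zeta^B\;.
\end{equation}
This metric has the Killing vectors
\[
 \kappa=\p_\chi\;,\qquad k_A=\p_A-\tfrac12\omega_{AB}\zeta^B\p_\chi\;,\qquad
 t=2\chi\p_\chi+\zeta^A\p_A-2\p_\phi\;.
\]
Choose $\theta=t\otimes\kappa-\kappa\otimes t+(\omega^{-1})^{AB}k_A\otimes k_B$ and $\vartheta=0$. Then (\ref{quad0}) follows from $[\kappa,t]=2\kappa$ and $[\kappa,k_A]=0$. Denoting by $\kappa^\flat$ the one-form dual to $\kappa$, we find on $M$
\begin{equation}
\begin{split}
 \theta&=-2\,d\phi\wedge\kappa^\flat+{\rm e}^{2\phi}({\cal M}\omega^{-1}{\cal M})_{AB}\,d\zeta^A\otimes d\zeta^B\;,\\
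 d\kappa^\flat&=2\,d\phi\wedge\kappa^\flat+{\rm e}^{2\phi}\omega_{AB}\,d\zeta^A\otimes d\zeta^B\;.
\end{split}
\end{equation}
The linear constraint $\theta=-d\kappa^\flat$ is thus equivalent to $(\omega^{-1}{\cal M})^2=-1$. This is the condition for twisted self-duality of vector fields in four dimensions, and these targets are known from the reduction of Einstein-Maxwell-scalar theories \cite{BMG}. Neither $N$ nor ${\cal M}$ needs to have any symmetry.

\section{Conclusions and Outlook}

We have shown that the spin-2 symmetry controls the gaugings of the unbroken phase in the way that supersymmetry controls those of supergravity. It imposes a linear constraint on the embedding tensor and determines the potential, up to the term $V_0$. It also excludes whole classes of gauge structures. An example is the gauging of volume-preserving diffeomorphisms with $\Theta^{mn}\propto\varepsilon^{mpn}\p_p$, which exists in the absence of gravity \cite{BT,HS3} but is ruled out by sec.~4.2.

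The classification applies to actions of the form (\ref{S}) with translation-invariant couplings. It does not cover embedding tensors that depend explicitly on $y$, vector fields that are not dual to currents, or additional terms with external derivatives. When $\kappa^m$ and $\vartheta$ are both non-zero, existence is reduced to the linear equations (\ref{V0}) for a single function, and we have not decided whether these are always solvable. It would be interesting to settle this point and to include supersymmetry, where (\ref{lin}) has to be combined with the constraints of \cite{dWHS}.

\appendix

\section{Appendix: Identities for Killing vectors}

A Killing vector that vanishes at a point together with its derivative is zero. We first observe that this implies the following: if $T\in\fg\otimes\fg$ satisfies $T^{\alpha\beta}k_\alpha\otimes k_\beta=0$ and $T^{\alpha\beta}k_\alpha\otimes\nabla k_\beta=0$ on $M$, then $T=0$. Indeed, the Killing vector $T^{\alpha\beta}\lambda_w(k_\alpha)k_\beta$ vanishes with its derivative at the base point of $w$, and the $\lambda_w$ span $\fg^*$.

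Next let $\theta\in\Lambda^2\fg$ define a closed two-form on $M$. Put $Z_{lji}=\theta^{\alpha\beta}k_{\alpha l}\nabla_jk_{\beta i}$, which is antisymmetric in $j,i$. Then $\nabla_j\theta_{li}=Z_{ilj}+Z_{lji}$. Closure implies that the cyclic sum of $Z$ vanishes, and therefore
\begin{equation}\label{A1}
 \theta^{\alpha\beta}k_{\alpha l}\nabla_jk_{\beta i}=\nabla_l\theta_{ji}\;.
\end{equation}
Together with the first observation, this shows that an element of $\Lambda^2\fg$ which vanishes as a two-form on $M$ is zero. In particular, (\ref{lin}) determines $\theta^m$ in terms of $\kappa^m$.

Now assume (\ref{lin}) and (\ref{quad0}). The two-forms $\theta^m$ are exact, so (\ref{A1}) applies. At the base point of $w$, the Killing vector $\theta^m\lambda_w$ thus satisfies
\begin{equation}\label{A2}
 \theta^m\lambda_w=2K^mw\;,\qquad \nabla(\theta^m\lambda_w)=2\nabla_wK^m\;.
\end{equation}
Since the $\kappa^m$ commute, $K^m\kappa^n=K^n\kappa^m$, and the Lie derivative of $K^n$ along $\kappa^m$ vanishes. This gives
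\begin{equation}\label{A3}
 dh^{mn}(w)=-2\la K^m\kappa^n,w\ra=\theta^n(\kappa^m,w)\;,\qquad
 \nabla_{\kappa^m}K^n=[K^m,K^n]\;.
\end{equation}
Inserting (\ref{A2}) into the second equation of (\ref{quad0}) yields
\begin{equation}\label{A4}
 (\nabla_wK^n)\kappa^m=K^mK^nw+\tfrac12\la\kappa^m,w\ra\kappa^n+\tfrac12\la\kappa^n,w\ra\kappa^m\;.
\end{equation}
Differentiating (\ref{A3}) and using (\ref{A4}), we obtain
\begin{equation}\label{A5}
 \nabla dh^{mn}(w,w')=-2\la\{K^m,K^n\}w,w'\ra
 -\la\kappa^m,w\ra\la\kappa^n,w'\ra-\la\kappa^n,w\ra\la\kappa^m,w'\ra\;.
\end{equation}

\section{Gauge invariance of the potential}

Here we prove the second part of the theorem, with $\epsilon=1$. For $(v,r)\in{\rm Im}\,\Theta$ put $\rho_m=\p_mr$, $v^m_{np}=\p_n\p_pv^m$ and $\chi_m=v^n_{mn}$. Let $\Delta$ denote the deviation of a gauge variation from the tensorial one. By (\ref{Q1}), $\kappa^m$, $K^m$ and $h^{mn}$ are tensors of weights $-1$, $-1$ and $-2$, while
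\begin{equation}
\begin{gathered}
 \Delta\Phi_m=\rho_m\;,\qquad \Delta s_m=2\chi_m\,1\;,\qquad \Delta\tau_m=6\chi_m\;,\\
 \Delta(\p_nh^{mn})=-v^m_{np}h^{np}-3h^{mn}\chi_n\;.
\end{gathered}
\end{equation}
Hence $\Delta V_h=-3\chi_m\p_nh^{mn}-\frac12\tau_m(h^{mn}\chi_n-v^m_{np}h^{np})$. Using $\p_me=\frac12e\tau_m$ and integrating by parts gives
\begin{equation}\label{B1}
 \int e\,\Delta V_h=-\int e\,\big(2\chi_n\p_mh^{mn}+v^m_{np}\p_mh^{np}\big)\;.
\end{equation}

We assign weight $-1$ to $\vartheta$, so that $\Delta\vartheta$ is the right-hand side of (\ref{Q3}). The antisymmetric part of $(\ad_{\rho_n}\otimes1)\theta^n$ is $\frac12\ad_{\rho_n}\theta^n$, which equals $-\chi_n\theta^n$ by the derivative of (\ref{Q2}). Therefore
\begin{equation}
 \Delta\vartheta(\kappa^m,w)=\la\kappa^m,[\rho_n,\theta^n\lambda_w]\ra+\chi_n\,dh^{mn}(w)
 -h^{mn}\la\rho_n,w\ra-\la\kappa^m,\rho_n\ra\la\kappa^n,w\ra\;.
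\end{equation}
By (\ref{A2}) and the Killing equation, the first term is
\[
 -2\la(\nabla_wK^n)\kappa^m,\rho_n\ra+2\la K^nw,\nabla_{\kappa^m}\rho_n\ra\;.
\]
The derivative of (\ref{Q1}) gives $\nabla_{\kappa^m}\rho_n=K^m\rho_n+v^m_{np}\kappa^p+\chi_n\kappa^m$. With (\ref{A3}) and (\ref{A4}) we find
\begin{equation}\label{B2}
 \Delta\vartheta(\kappa^m,w)=-\la w,\cW^{mn}\rho_n\ra+2\chi_n\,dh^{mn}(w)+v^m_{np}\,dh^{np}(w)\;.
\end{equation}
For $\vartheta=0$ this states that the right-hand side vanishes.

Now set $w=\Phi_m$. The first term on the right of (\ref{B2}) cancels the variation of $\frac12\la\Phi_m,\cW^{mn}\Phi_n\ra$, and the other two cancel (\ref{B1}). Only the variation of $\Phi_m$ in $\vartheta(\kappa^m,\Phi_m)$ survives. Since $e$ has weight three,
\begin{equation}
 \delta\int e\,(V_*+V_0)=\int e\,\Big(\vartheta(\kappa^m,\rho_m)+r(V_0)+2\,\p_mv^mV_0\Big)\;.
\end{equation}
The bracket does not depend on the metric, and $e$ is arbitrary. Invariance is thus equivalent to (\ref{V0}).

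It remains to show that, for $\vartheta=0$, (\ref{lin}) and (\ref{quad0}) imply (\ref{Q1})--(\ref{Q3}). The first of these is (\ref{quad0}) itself. By (\ref{lin}) and (\ref{Q1}), the two sides of (\ref{Q2}) agree as two-forms on $M$, and hence in $\Lambda^2\fg$. Condition (\ref{Q3}) reads
\[
 a([\rho_n,\theta^na])=2\,a(\kappa^n)\,a(\rho_n)\qquad\text{for all }a\in\fg^*\;.
\]
At a point, $\rho_n$ is a sum of terms $c_{np}\kappa^p$ and $q_nq_p\,\theta^p\lambda$. For the former the condition follows from (\ref{quad0}). For the latter put $\kappa=q_m\kappa^m$ and $\theta=q_m\theta^m$. Then (\ref{Q2}) gives $\ad_{\theta a}\theta=-2a(\kappa)\theta$. Evaluating this on $(a,\lambda)$ yields $a([\theta\lambda,\theta a])=2a(\kappa)\,a(\theta\lambda)$, as required.

\end{document}
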